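\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newcommand{\heat}{(\mathcal L-\partial_t)}

\begin{document}
\title[Lagrangian flow under the weak MTW condition]{Generalized Lagrangian Mean Curvature Flow under the Weak Ma-Trudinger-Wang Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the generalized mean curvature flow of a compact spacelike Lagrangian submanifold of a Kim-McCann manifold exists for all time and converges exponentially under the weak Ma-Trudinger-Wang condition, provided it stays away from the cut locus. Earlier results required the strict condition. We assume no convexity of the domain and no global cost or potential. For the squared distance on a closed Riemannian manifold, we also remove the hypothesis on the cut locus whenever the cross-curvature is bounded below. This covers products of spheres and $C^4$-small perturbations of the round sphere, with arbitrary smooth positive densities.
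\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Kim and McCann \cite{KM} attached a metric of signature $(n,n)$ to a transportation cost, and Kim-McCann-Warren \cite{KMW} showed that optimal maps have calibrated graphs after a conformal change of this metric. Bhattacharya-Warren-Weser \cite{BWW} recently studied the associated generalized mean curvature flow of compact spacelike Lagrangian submanifolds. They proved long-time existence and exponential convergence \cite[Theorems 1.2 and 4.1]{BWW} under two hypotheses: the Ma-Trudinger-Wang (MTW) condition \cite{MTW} holds strictly, and the flow stays in a compact set avoiding the cut locus.

Strictness is essential to their slope estimate, which follows Brendle-L\'eger-McCann-Rankin \cite{BLMR} and absorbs all error terms into the curvature. It fails for flat metrics and for every product. The condition that is necessary for regularity of optimal maps is the weak one \cite{Loeper}. Our first result shows that the weak condition suffices, in the full generality of \cite{BWW}.

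\begin{theorem}\label{thm:main1}
Let $L(t)$, $0\le t<t_*\le\infty$, be compact immersed spacelike Lagrangian submanifolds of a Kim-McCann manifold, moving by generalized mean curvature flow. Suppose that $L(t)$ stays in a compact set $Z$ disjoint from the cut locus, and that the weak MTW condition holds in a neighborhood of $Z$. If $t_*<\infty$, the flow extends smoothly beyond $t_*$. If $t_*=\infty$, it converges exponentially in every $C^k$, up to reparametrization, to an immersed calibrated submanifold.
\end{theorem}

The flow, the cross-curvature $\mathfrak S$ and the weak MTW condition are defined in Section \ref{sec:background}. The strict condition on $Z$ persists in a neighborhood of $Z$, so Theorem \ref{thm:main1} contains the theorem of \cite{BWW}.

Our second result removes the other hypothesis for a large class of Riemannian costs. Let $I(x)\subset T_xM$ denote the open injectivity domain.

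\begin{theorem}\label{thm:main2}
Let $M$ be a closed Riemannian manifold, let $c=d^2/2$ on $M\times M$, and write $A=\nabla_x^2c$. Suppose that, off the cut locus, the weak MTW condition holds and
\begin{equation}\label{eq:lower}
\mathfrak S(\xi,\eta)\ge -C_0\,|\xi|\,(|\xi|+|A\xi|)\,|\eta|^2\qquad\text{for all }\xi,\eta,
\end{equation}
for some constant $C_0$. Let $\rho,\bar\rho$ be any smooth positive probability densities. Let $L(0)$ be a spacelike graph of a map $x\mapsto\exp_x\nabla u_0(x)$, where $u_0$ is smooth and $\nabla u_0(x)\in I(x)$ for all $x$; the diagonal is one example. Then the generalized mean curvature flow exists for all time, stays a fixed distance from the cut locus, and converges exponentially in every $C^k$ to the graph of the optimal map from $\rho$ to $\bar\rho$.
\end{theorem}

Condition \eqref{eq:lower} holds whenever $\mathfrak S\ge-C_0|\xi|^2|\eta|^2$. Thus Theorem \ref{thm:main2} applies to:
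\begin{enumerate}
\item manifolds of nonnegative cross-curvature, such as products of round spheres, flat tori, and complex or quaternionic projective spaces \cite{KM2};
\item $C^4$-small perturbations of the round sphere, which satisfy $\mathfrak S\ge\kappa|\xi|^2|\eta|^2-C\langle\xi,\eta\rangle^2$ with $\kappa>0$ by \cite{FRV};
\item weak MTW manifolds on which no minimizing geodesic has conjugate endpoints, where $\mathfrak S$ is bounded by compactness.
\end{enumerate}

\begin{remark}
The weak MTW condition cannot be dropped from Theorem \ref{thm:main2}. If it fails, some smooth positive densities have a discontinuous optimal map (\cite{Loeper}, \cite[Chapter 12]{Villani}). On the other hand, we do not know whether \eqref{eq:lower} can be dropped. It restricts the geometry only near conjugate cut points, and on every closed manifold it holds with $|\xi|(|\xi|+|A\xi|)$ replaced by $(|\xi|+|A\xi|)^2$; see \eqref{eq:SG}.
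\end{remark}

Under the weak condition, the slope estimate requires a barrier. The main step in Theorem \ref{thm:main1} is to show that the flow supplies its own. Without any curvature assumption, we prove that the flow has finite length in $L^1$, and deduce that $L(t)$ is eventually joined to one fixed slice $L(t_0)$ by null geodesics lying close to $Z$. The potential of $L(t)$ relative to $L(t_0)$ then gives the barrier. Theorem \ref{thm:main2} rests on a maximum principle for the least eigenvalue of the second variation of the transport geodesics.

\subsection{Relation to Earlier Work}
Kim-Streets-Warren \cite{KSW} proved convergence on closed manifolds for global costs satisfying the strict MTW condition and a stay-away property. They note that their result does not cover products of spheres, where the elliptic theory is due to Figalli-Kim-McCann \cite{FKM}. On perturbed spheres they require bounds on the Jacobian that depend on the size of the perturbation; see \cite{GY} for the elliptic problem. Theorem \ref{thm:main2} settles both cases. Kitagawa \cite{Kitagawa} and Abedin-Kitagawa \cite{AK} treat the weak condition on bounded domains, under convexity assumptions that have no counterpart here. For the stationary problem on a general closed weak MTW manifold, H\"older continuity is proved in the recent preprint \cite{OA}, which we do not use.

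Several of our tools are borrowed. The second derivative computation in Proposition \ref{prop:slope} is that of Trudinger-Wang \cite{TW}, used for flows in \cite{Kitagawa}. The exponential barrier is due to Jiang-Trudinger-Yang \cite{JTY}. The finite length argument is in the spirit of the \L ojasiewicz-Simon method \cite{Simon}. Splitting and shortening a minimizing geodesic, as in Section \ref{sec:cut}, are classical devices that also appear in \cite{OA}.

\subsection{Organization}
Section \ref{sec:background} describes the flow. Section \ref{sec:free} contains the estimates that need no curvature condition. We bound the slope in Section \ref{sec:slope} and finish the proof of Theorem \ref{thm:main1} in Section \ref{sec:conv}. Section \ref{sec:cut} proves Theorem \ref{thm:main2}.

\section{Geometric Background}\label{sec:background}

\subsection{Kim-McCann Manifolds}
Let $M$ and $\bar M$ be closed connected manifolds of dimension $n\ge2$, with smooth positive densities $\rho$ and $\bar\rho$. The \emph{cut locus} is a closed set $\mathscr C\subset M\times\bar M$, with complement $N$. As in \cite{BWW}, a \emph{Kim-McCann metric} on $N$ has the form
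\[
h=\tfrac12 b_{i\bar s}\,(dx^i\otimes d\bar x^s+d\bar x^s\otimes dx^i),\qquad b_{i\bar s}=-c_{i\bar s},
\]
where $b$ is invertible and the smooth cost $c$ need only be defined locally. The symplectic form is $\frac12b_{i\bar s}\,dx^i\wedge d\bar x^s$. Norms, traces and $\nabla$ refer to a fixed Riemannian metric $m$ on $M$. We write $Z_\varepsilon$ for the closed $\varepsilon$-neighborhood of $Z$ in a fixed product metric.

Let $N_x=\{\bar x:(x,\bar x)\in N\}$. Along a curve $\bar x(s)$ in $N_x$,
\begin{equation}\label{eq:fibre}
\frac{d}{ds}(-D_xc)=b\,\dot{\bar x},\qquad \frac d{ds}\nabla_x^2c=\Gamma(b\,\dot{\bar x}),
\end{equation}
where the tensor $\Gamma$ on $N$ does not depend on the choice of $c$. The \emph{development} of the curve is $\int_0^sb\,\dot{\bar x}\in T_x^*M$. By \eqref{eq:fibre}, it is invariant under homotopies with fixed endpoints. A curve with development $s\eta$ is a \emph{$c$-segment}; these are the geodesics of $h$ in the null fiber $N_x$.

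\begin{definition}
The \emph{cross-curvature} is
\[
\mathfrak S(\xi,\eta)=-\frac{d^2}{ds^2}\Big|_{s=0}\nabla_x^2c(x,\bar x(s))(\xi,\xi),
\]
where $\bar x(s)$ is the $c$-segment with development $s\eta$. The \emph{weak MTW condition} is that $\mathfrak S(\xi,\eta)\ge0$ whenever $\eta(\xi)=0$.
\end{definition}

Up to a positive factor, $\mathfrak S$ is the curvature of $h$ used in \cite{BWW}; see \cite{KM}.

\subsection{The Flow}
We may assume $L$ is connected. A spacelike immersion of $L$ projects to a local diffeomorphism onto $M$, hence to a covering. We reparametrize so that this covering is independent of $t$, and pull all data back by it. Thus we may assume that $L(t)$ is the graph of a map $T=T_t:M\to\bar M$. The graph is Lagrangian and spacelike exactly when
\[
w_{ij}=b_{i\bar s}T^{\bar s}_j
\]
is symmetric and positive definite, and then $w$ is the induced metric. Write
\[
T^*\bar\rho=f\rho,\qquad \phi=\log f .
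\]
The Lagrangian angle is $\theta=-\phi/2$. The generalized mean curvature vector is $K\nabla^w\theta$, where $K=\mathrm{Id}\oplus(-\mathrm{Id})$, and the flow with this normal velocity is
\begin{equation}\label{eq:flow}
b\,\partial_tT=d\phi
\end{equation}
in our parametrization \cite[Sections 2.5 and 5.1]{BWW}. The stationary, or \emph{calibrated}, submanifolds are those with $\theta$ constant.

Consider any variation with $b\,\dot T=d\varphi$. Locally $w=\nabla\alpha+\nabla^2_xc$, where $\alpha=-D_xc(x,T(x))$. Hence \eqref{eq:fibre} gives
\begin{equation}\label{eq:wdot}
\dot w=\nabla^2\varphi+\Gamma(d\varphi).
\end{equation}
Also $\dot T=DT(w^{-1}d\varphi)$, so that
\begin{equation}\label{eq:L}
\dot\phi=\mathcal L\varphi:=\dv_{f\rho}(w^{-1}d\varphi).
\end{equation}
Along the flow, therefore,
\begin{equation}\label{eq:f}
\partial_tf=\dv_\rho(w^{-1}df).
\end{equation}
By the maximum principle, $f$ stays between its initial bounds.

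\subsection{Relative Potentials}\label{sec:chart}
Fix a spacelike Lagrangian graph $T_0$, with metric $w_0$. For $p\in T_x^*M$, let $\mathcal E(x,p)$ be the endpoint of the $c$-segment from $T_0(x)$ with development $sp$, $0\le s\le1$. This is defined on an open set $\mathcal U\subset T^*M$ with star-shaped fibers, and $b\,D_p\mathcal E=\mathrm{Id}$. If $v$ is a function with $dv\in\mathcal U$, then integrating \eqref{eq:wdot} shows that $T=\mathcal E(\cdot,dv)$ has
\begin{equation}\label{eq:A}
w=\nabla^2v+A(x,dv),\qquad A(x,p)=w_0+\int_0^1\Gamma_{(x,\mathcal E(x,sp))}(p)\,ds .
\end{equation}
By \eqref{eq:fibre}, $A_{pp}[\eta,\eta](\xi,\xi)=-\mathfrak S(\xi,\eta)$. Moreover $\phi=\log\det w+\beta(x,dv)$ for a smooth function $\beta$ on $\mathcal U$. The flow becomes the strictly parabolic equation
\begin{equation}\label{eq:scalar}
v_t=\log\det w+\beta(x,dv)-a(t),
\end{equation}
where $a(t)$ is an arbitrary normalization. This gives short-time existence and uniqueness. The operator \eqref{eq:L} is the linearization,
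\[
\mathcal L\varphi=w^{ij}(\nabla_{ij}\varphi+A_{ij,p_k}\varphi_k)+\beta_{p_k}\varphi_k .
\]

\section{Estimates Without a Curvature Condition}\label{sec:free}

In this section the flow exists on $[0,t_*)$ and stays in a compact set $Z\subset N$. Fix $\varepsilon>0$ with $Z_{2\varepsilon}\subset N$. Constants $C$ are independent of time and may change from line to line.

\subsection{Finite Length}

\begin{proposition}\label{prop:length}
There is a constant $V_0$ such that
\[
\int_M\tr w\,\rho\le V_0\quad\text{for all }t,\qquad\text{and}\qquad \int_0^{t_*}\!\!\int_M|d\phi|\,\rho\,dt<\infty .
\]
\end{proposition}

\begin{proof}
The $\rho$-average $\bar f$ of $f$ is constant in time. Put
\[
V=\int\tr w\,\rho,\quad E=\int(f-\bar f)^2\rho,\quad I=\int w^{-1}(df,df)\,\rho,\quad J=\int|df|\,\rho .
\]
By \eqref{eq:f}, $E'=-2I$. By \eqref{eq:wdot} and an integration by parts, $V'\le CJ$. The Cauchy-Schwarz inequality gives $J^2\le VI$. Since $f$ is bounded and $n/(n-1)\le2$, the Sobolev-Poincar\'e inequality gives
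\[
E\le C\int|f-\bar f|^{\frac n{n-1}}\rho\le CJ^{\frac n{n-1}} .
\]
If $E$ ever vanishes, the flow is stationary from then on. While $E>0$,
\begin{equation}\label{eq:Loj}
J\le \frac{VI}{J}\le CVI\,E^{\frac1n-1}\le -CV\,(E^{1/n})' .
\end{equation}
Thus $(\log V)'\le-C(E^{1/n})'$, which bounds $V$. Integrating \eqref{eq:Loj} then bounds $\int J\,dt$, and $|d\phi|\le C|df|$.
\end{proof}

\subsection{Local Potentials}
The cost is only defined locally, and $T$ may wind a small ball many times around the target. The next lemma controls this by the integral of $\tr w$. We use the following standard fact: a convex function $U$ on a Euclidean ball $B_{2s}$ satisfies
\begin{equation}\label{eq:convex}
\sup_{B_{s}}|DU|\le Cs^{-n}\int_{B_{2s}}|DU| .
\end{equation}

\begin{lemma}\label{lem:local}
There are $r>0$ and $C$, depending on $Z$, $\varepsilon$ and $V_0$, with the following property. Let $T$ have a spacelike Lagrangian graph in $Z$, with $\int\tr w\,\rho\le V_0$. In normal coordinates on any ball $B_r(x_0)$, there is a smooth function $u$ with $u(0)=0$ and
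\[
|Du|\le C,\qquad |D^2u-w|\le C,\qquad |Du(y)-P(y)|\le C|y| ,
\]
where $P(y)$ is the development in $N_{x_0}$ of the curve $T(sy)$, $0\le s\le1$.
\end{lemma}

\begin{proof}
Let $r$ be small. Until it is fixed, constants do not depend on $r$. For $x,y\in B_{10r}$ we have $(x,T(y))\in Z_\varepsilon$, so we may define
\[
P(x,y)=\int_\gamma b(x,T)\,dT,\qquad Q(x,y)=-D_xP(x,y),
\]
where $\gamma$ is any curve from $0$ to $y$ in $B_{10r}$. The matrix $Q$ is symmetric. The derivative of $y\mapsto P(y,y)$ is the symmetric matrix $w(y)-Q(y,y)$. So there is $u$ with
\[
u(0)=0,\qquad Du(y)=P(y,y),\qquad D^2u=w-Q(y,y).
\]
As $P(y)=P(0,y)$, it suffices to bound $P$ and $Q$ on $B_r\times B_r$. Note that $|P|+|Q|\le C\int_\gamma|w\dot\gamma|$.

Let $\Lambda$ be the supremum, over all $x_0$ and all $y\in B_r(x_0)$, of the infimum of $\int_\gamma|w\dot\gamma|$ over curves from $x_0$ to $y$ in $B_{5r}(x_0)$. It is finite. Joining five such curves along a radius gives $|P|+|Q|\le C_1\Lambda$ on $B_{5r}\times B_{5r}$. Thus $U=u+C_1\Lambda|y|^2/2$ is convex on $B_{5r}$, and
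\[
|D^2U|\le\Delta U\le C\tr w+C\Lambda .
\]
Apply \eqref{eq:convex} to $U$ minus a linear function, and use the Poincar\'e inequality and $Du(0)=0$. This gives $|Du|\le Cr^{1-n}V_0+Cr\Lambda$ on $B_r$.

Choose $\mu=C_2(r^{-n}V_0+\Lambda)$, with $C_2$ so large that $\mu\ge2C_1\Lambda$ and $|Du|\le\mu r$ on $B_r$. On $B_{5r}$, the function $W=u+\mu|y|^2/2$ satisfies $D^2W\ge\mu/2$, and hence
\[
|w\xi|\le|D^2W\xi|+\tfrac32\mu|\xi|\le4|D^2W\xi| .
\]
Given $y\in B_r$, solve $D^2W(\gamma)\dot\gamma=DW(y)$ with $\gamma(0)=0$. Since $|DW(y)|\le2\mu r$, we have $|\dot\gamma|\le4r$, so $\gamma$ exists on $[0,1]$ and stays in $B_{5r}$. Since $DW(\gamma(1))=DW(y)$, it ends at $y$. Finally $\int_\gamma|w\dot\gamma|\le8\mu r$. Therefore
\[
\Lambda\le Cr^{1-n}V_0+Cr\Lambda .
\]
Fixing $r$ with $Cr\le1/2$ bounds $\Lambda$.
\end{proof}

\subsection{Null Segments Between Nearby Lagrangians}
The next lemma replaces the usual convexity assumptions. Its constants depend on $T_0$ only through $Z$, $\varepsilon$ and $V_0$.

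\begin{lemma}\label{lem:segment}
There are $\varepsilon_1>0$ and $C_3$ with the following property. Let $T_0$ be as in Lemma \ref{lem:local}. Let $v$ be a smooth function with $dv\in\mathcal U$, such that the graph of $\mathcal E(\cdot,dv)$ is spacelike. Suppose that all segments $(x,\mathcal E(x,s\,dv(x)))$, $0\le s\le1$, lie in $Z_{2\varepsilon}$, and that $\int|dv|\,\rho\le\varepsilon_1$. Then $|dv|\le C_3$, and all these segments lie in $Z_\varepsilon$.
\end{lemma}

\begin{proof}
Let $G=\sup|dv|$, and let $u$ be the potential of $T_0$ on $B_r(x_0)$ from Lemma \ref{lem:local}. By \eqref{eq:A}, $|A-w_0|\le CG$. Since $w>0$,
\begin{equation}\label{eq:semi}
D^2(u+v)\ge-C(1+G)\quad\text{on }B_r .
\end{equation}
Take $x_0$ where $|dv|=G$, and apply \eqref{eq:convex} to $u+v+C(1+G)|y|^2$. For $s\le r/2$ we get
\[
G\le C+Cs^{-n}\varepsilon_1+Cs(1+G).
\]
Taking $\varepsilon_1\le1$ and $s$ small gives $G\le C_3$. This Lipschitz bound and the $L^1$ Poincar\'e inequality give $\osc v\le\sigma^2$, where $\sigma^2=C\varepsilon_1^{1/(n+1)}$. We choose $\varepsilon_1$ so that $\sigma$ is small; in particular $\sigma<r$.

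Now let $x_0$ be arbitrary, and put $p=dv(x_0)$. Choose $C_4$ so that both $D^2u$ and $D^2(u+v)$ are at least $-2C_4$. On $B_r$,
\[
u(y)\ge-C_4|y|^2\qquad\text{and}\qquad u(y)\ge p\cdot y-C_4|y|^2-\sigma^2 .
\]
For $0\le s\le1$, the uniformly convex function $u(y)-sp\cdot y+(C_4+1)|y|^2$ is therefore at least $|y|^2-\sigma^2$, and it vanishes at $0$. Its minimum point $y(s)$ depends smoothly on $s$, with $y(0)=0$ and $|y(s)|\le\sigma$. The first order condition and Lemma \ref{lem:local} give
\[
|P(y(s))-sp|\le C\sigma .
\]
The curve $T_0(y(s))$ in $N_{x_0}$ has development $P(y(s))$, and $(x_0,T_0(y(s)))\in Z_\sigma$. Let $\gamma(s)$ be the endpoint of the $c$-segment in $N_{x_0}$ that starts at $T_0(y(s))$ and has total development $sp-P(y(s))$. For small $\sigma$ this segment exists and has length at most $C\sigma$. By homotopy invariance, $\gamma$ has development $sp$. It starts at $T_0(x_0)$, so $\gamma(s)=\mathcal E(x_0,sp)$. Hence this segment lies in $Z_{C\sigma}\subset Z_\varepsilon$.
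\end{proof}

\begin{proposition}\label{prop:chart}
There is $t_0<t_*$ such that the following holds, with $\mathcal E$ and $\mathcal U$ based at $T_{t_0}$. On $[t_0,t_*)$ we have $T_t=\mathcal E(\cdot,dv)$, where $v$ solves \eqref{eq:scalar}, $v$ and $v_t$ are bounded, and $dv$ stays in the compact set
\[
\mathcal K=\{(x,p)\in\mathcal U:\ |p|\le C_3,\ (x,\mathcal E(x,sp))\in Z_\varepsilon\text{ for }0\le s\le1\}.
\]
\end{proposition}

\begin{proof}
The set $\mathcal K$ is compact because $Z_\varepsilon$ is a compact subset of $N$. Using Proposition \ref{prop:length}, choose $t_0$ with $\int_{t_0}^{t_*}\!\int|d\phi|\,\rho\,dt\le\varepsilon_1$. Let $a(t)$ be the $\rho$-average of $\phi$, and put $v=\int_{t_0}^t(\phi-a)\,dt$. Then $\int|dv|\,\rho\le\varepsilon_1$ for all $t$.

As long as $dv\in\mathcal U$ we have $T_t=\mathcal E(\cdot,dv)$, since for each $x$ both sides solve the same ordinary differential equation \eqref{eq:flow}. The set of $t$ such that $dv\in\mathcal K$ on all of $[t_0,t]$ is closed. It is also open: at slightly later times the segments lie in $Z_{2\varepsilon}$, and Lemma \ref{lem:segment} applies. So it is $[t_0,t_*)$. Finally $v$ has average zero and bounded gradient, and $\phi$ is bounded.
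\end{proof}

\section{Long-time Existence and Regularity}\label{sec:slope}

\subsection{Slope Estimates from a Barrier}

\begin{proposition}\label{prop:slope}
Let $A$ and $\beta$ be smooth near a compact set $\mathcal K\subset T^*M$. Let $v$ be a smooth solution of \eqref{eq:scalar} on $M\times[t_0,t_*)$, with $w=\nabla^2v+A(x,dv)>0$ and $dv\in\mathcal K$. Suppose that $A_{pp}[\eta,\eta](\xi,\xi)\le0$ at the points $(x,dv)$ whenever $\eta(\xi)=0$. Suppose also that a bounded smooth function $\Phi$ satisfies
\begin{equation}\label{eq:barrier}
\heat\Phi\ge\tr w^{-1}-C .
\end{equation}
Then $w$ is bounded on $M\times[t_0,t_*)$.
\end{proposition}

\begin{proof}
Put $\mathcal T=1+\tr w^{-1}$. We work in normal coordinates and absorb the Christoffel symbols into $A$. This changes $A$ by a term linear in $p$, so it does not affect $A_{pp}$. Differentiating \eqref{eq:scalar} once gives $\heat v_k=O(\mathcal T)$. Since $v_{ij}=w_{ij}-A_{ij}$, every smooth function $\Theta(x,p)$ satisfies
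\begin{equation}\label{eq:Theta}
\heat\Theta(x,Dv)=\Theta_{p_kp_l}w_{kl}+O(\mathcal T).
\end{equation}
So $\Psi=\frac12|dv|^2+C\Phi$ is bounded and, for $C$ large,
\[
\heat\Psi\ge\tr w+\mathcal T-C' .
\]

Fix $t_1<t_*$ and maximize $\log w(\xi,\xi)+\mu\Psi$ over unit vectors $\xi$ and times in $[t_0,t_1]$. We may assume that the maximum occurs after $t_0$, that $w$ is diagonal there with $\xi=\partial_1$, and that $w_{11}\ge1$. Differentiating \eqref{eq:scalar} twice and using $v_{k1}=w_{11}\delta_{k1}+O(1)$, we get
\[
\heat v_{11}=w^{ii}w^{jj}w_{ij,1}^2-w^{ii}A_{ii,p_1p_1}w_{11}^2+O(w_{11}\mathcal T+w_{11}^2).
\]
By hypothesis $A_{ii,p_1p_1}\le0$ for $i>1$, and the corresponding term with $i=1$ is $O(w_{11})$. Applying \eqref{eq:Theta} to $A_{11}$ gives
\[
\heat\log w_{11}\ge\frac{w^{ii}w^{jj}w_{ij,1}^2}{w_{11}}-\frac{w^{ii}w_{11,i}^2}{w_{11}^2}-C(\mathcal T+w_{11}).
\]
The first term on the right is at least $w_{11}^{-2}\big(w^{11}w_{11,1}^2+2\sum_{i>1}w^{ii}w_{1i,1}^2\big)$. Since $w_{11,i}-w_{1i,1}=O(w_{11})$, we have $w_{11,i}^2\le2w_{1i,1}^2+Cw_{11}^2$. So the first two terms add up to at least $-C\mathcal T$. The function $\log(w_{11}/m_{11})+\mu\Psi$ has a maximum at our point, whence
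\[
0\ge(\mu-C)(\tr w+\mathcal T)-C'\mu .
\]
For $\mu=C+1$, this bounds $w$ at the maximum point, and hence everywhere, independently of $t_1$.
\end{proof}

\subsection{Construction of the Barrier}
Assume now the hypotheses of Theorem \ref{thm:main1}. Choose $\varepsilon$ so that the weak MTW condition holds on $Z_{2\varepsilon}\subset N$, and let $v$ be given by Proposition \ref{prop:chart}. Constants may now depend on $t_0$.

\begin{claim}\label{claim:barrier}
For large $\mu$, a positive multiple of $e^{-\mu v}$ satisfies \eqref{eq:barrier}.
\end{claim}

\begin{proof}
With $p=dv$, we have
\[
\heat(-v)=w^{ij}(A_{ij}-A_{ij,p_k}p_k)-n-\beta_{p_k}p_k+v_t ,
\]
and the last three terms are bounded. The segment from $0$ to $p$ lies in $\mathcal K$, and $A(x,0)=w_0$. Taylor's formula gives
\[
(A-A_{p_k}p_k)(\xi,\xi)=w_0(\xi,\xi)+\int_0^1s\,\mathfrak S_{(x,\mathcal E(x,sp))}(\xi,p)\,ds .
\]
Split $\xi$ into a vector annihilated by $p$ and a vector of length $|p(\xi)|/|p|$. The weak MTW condition gives $\mathfrak S(\xi,p)\ge-C|p|\,|\xi|\,|p(\xi)|$. As $w_0>0$, the right side above is at least $\frac12w_0(\xi,\xi)-\mu\,p(\xi)^2$ for large $\mu$. Hence
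\begin{align*}
\heat e^{-\mu v}&=\mu e^{-\mu v}\big(\heat(-v)+\mu w^{ij}v_iv_j\big)\\
&\ge\mu e^{-\mu v}\big(\tfrac12w^{ij}(w_0)_{ij}-C\big).
\end{align*}
Since $v$ is bounded, the claim follows.
\end{proof}

\section{Higher Regularity and Convergence}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
By Proposition \ref{prop:slope} and Claim \ref{claim:barrier}, $w$ is bounded above. Since $\phi$ is bounded, so is $\log\det w$, and therefore $C^{-1}m\le w\le Cm$. Equation \eqref{eq:scalar} is now uniformly parabolic and concave in $\nabla^2v$. The Evans-Krylov and Schauder estimates \cite{Lieberman} bound $v$ in every $C^k$, uniformly on $[t_0,t_*)$.

If $t_*<\infty$, then $v$ converges smoothly as $t\to t_*$, and the limit has $dv\in\mathcal K$ and $w>0$. Short-time existence continues the flow.

If $t_*=\infty$, the Poincar\'e inequality gives $E'=-2I\le-C^{-1}E$. Thus $f\to\bar f$ exponentially in $L^2$, and by interpolation in every $C^k$. It follows that $v_t=\phi-a$ tends to zero exponentially in every $C^k$. Hence $v$ converges at the same rate. The limit graph is spacelike and Lagrangian with constant angle $-\frac12\log\bar f$, so it is calibrated.
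\end{proof}

\section{Avoiding the Cut Locus}\label{sec:cut}

We now assume the hypotheses of Theorem \ref{thm:main2}. We take $m$ to be the given metric and write $y$ for points of the second factor. We identify $N$ with
\[
\mathcal I=\{(x,p)\in TM:p\in I(x)\},\qquad y=\exp_xp .
\]
The closure $\overline{\mathcal I}$ is compact and consists of the minimizing velocities. Reversal of geodesics, $(x,p)\mapsto(y,\bar p)$, is a smooth involution of $TM$ that preserves $\mathcal I$. On $N$ we have $p=-\nabla_xc$ and $\bar p=-\nabla_yc$.

Taking $T_0=\mathrm{id}$ in Section \ref{sec:chart}, we get $\mathcal E=\exp$ and $A=\nabla_x^2c$. Up to smooth density terms, $\beta=\log|\det d\exp_x(p)|$. The flow is $T=\exp\nabla u$ with $u_t=\phi$. Let $[0,t_*)$ be its maximal interval of existence in $N$.

We use the following fact \cite[Proposition 2.5]{CMS}: if $(x,y)\in\mathscr C$, then
\begin{equation}\label{eq:CMS}
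\inf_{0<|\xi|<1}\frac{c(\exp_x\xi,y)+c(\exp_x(-\xi),y)-2c(x,y)}{|\xi|^2}=-\infty .
\end{equation}

\subsection{Preliminary Identities}
We first recall an argument from \cite{KSW}. The map $T$ is a covering homotopic to the identity, hence a diffeomorphism. If $x$ minimizes $u+c(\cdot,y)$, then $(x,y)\notin\mathscr C$ by \eqref{eq:CMS}, and the first order condition gives $y=T(x)$. Therefore
\begin{equation}\label{eq:cconvex}
u(x')+c(x',T(x))\ge u(x)+c(x,T(x))\qquad\text{for all }x,x'.
\end{equation}
Define $\bar u(T(x))=-u(x)-c(x,T(x))$. Along the graph,
\begin{equation}\label{eq:dual}
\nabla\bar u=\bar p,\qquad \nabla^2\bar u+\nabla_y^2c=b^{\mathsf T}DT^{-1}=b^{\mathsf T}w^{-1}b .
\end{equation}

\begin{lemma}\label{lem:heat}
Let $\Theta$ be a smooth function on an open subset of $TM$, evaluated at $(x,\nabla u(x,t))$. Then
\[
\heat\Theta=\tr(\Theta_{pp}\nabla^2u)+\tr(\Theta_{\bar p\bar p}\nabla^2\bar u)+O(\|\Theta\|_{C^2}),
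\]
where $p$-derivatives are taken at fixed $x$, and $\bar p$-derivatives at fixed $y$. The implied constant does not depend on the distance to the cut locus.
\end{lemma}

\begin{proof}
Let $Y=\Theta_p(x,\nabla u(x))$ and $\bar Y=\Theta_{\bar p}(y,\nabla\bar u(y))$. In the variables $(x,y)$ we have $\Theta_y=b^{\mathsf T}Y$ and $\Theta_x=b\bar Y$. Since $w=b\,DT$ is symmetric, the differential of $\Theta$ along the graph satisfies $w^{-1}d\Theta=Y+DT^{-1}\bar Y$. Also $\partial_t\Theta=d\phi(Y)$. By \eqref{eq:L} and $f\rho=T^*\bar\rho$,
\[
\heat\Theta=\dv_\rho Y+(\dv_{\bar\rho}\bar Y)\circ T .
\]
Expanding the two divergences proves the lemma.
\end{proof}

\subsection{The Second Variation}
For $(x,p)\in\overline{\mathcal I}$, the midpoint $z=\exp_x(p/2)$ is not a cut point of $x$ or of $y$. Hence
\[
\mathsf B=2\nabla^2_xc(x,z),\quad \mathsf C=2\nabla_x\nabla_zc(x,z),\quad \mathsf D=2\nabla_z^2c(x,z)+2\nabla_z^2c(z,y)
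\]
are smooth near $\overline{\mathcal I}$, and $\mathsf C:T_xM\to T_zM$ is invertible. The form $\mathsf D$ is invariant under reversal and nonnegative on $\overline{\mathcal I}$. It is singular exactly when $x$ and $y$ are conjugate along the geodesic. Let $\delta$ be its least eigenvalue.

From $c(x,y)=\min_z\,[2c(x,z)+2c(z,y)]$ we obtain two facts. First, the full Hessian of $c$ satisfies $\nabla^2c\le\kappa$ on $N$, for some constant $\kappa$. Second, on $\mathcal I$,
\begin{equation}\label{eq:Schur}
A=\mathsf B-\mathsf G^{-1},\qquad \mathsf G=\mathsf C^{-1}\mathsf D\,\mathsf C^{-\mathsf T}.
\end{equation}
If $\xi=\mathsf Ga$, then $|a|$ is comparable to $|\xi|+|A\xi|$. Let primes denote derivatives along $p+s\eta$. Differentiating \eqref{eq:Schur} gives
\begin{equation}\label{eq:SG}
\mathfrak S(\xi,\eta)=2\mathsf G^{-1}(\mathsf G'a,\mathsf G'a)-\mathsf G''(a,a)-\mathsf B''(\xi,\xi).
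\end{equation}

\begin{claim}\label{claim:radial}
There are $C_5,c_1>0$ such that, for $(x,p)\in\mathcal I$ and $r\ge0$, the form $\mathsf G_r=\mathsf G(x,e^{-r}p)$ satisfies $e^{C_5r}\mathsf G_r\ge\mathsf G+c_1r\,\mathrm{Id}$.
\end{claim}

\begin{proof}
Let $\xi=\mathsf Ga$, and let $Y$ be the Jacobi field along $\exp_x(sp)$ with $Y(0)=\xi$ and $Y(1)=0$. Then $\dot Y(0)=-A\xi$, so $|\dot Y(1)|\ge C^{-1}|a|$. The standard formula for the variation of the index form with its endpoint is
\[
\frac d{ds}\Big|_{s=1}s^{-1}A(x,sp)(\xi,\xi)=-|\dot Y(1)|^2 .
\]
Using \eqref{eq:Schur}, $A\le\kappa$ and $|\xi|^2\le C\mathsf G(a,a)$, we get
\[
D_p\mathsf G[p](a,a)=(D_pA[p]-D_p\mathsf B[p])(\xi,\xi)\le C_5\mathsf G(a,a)-c_1|a|^2 .
\]
Thus $\frac d{dr}\mathsf G_r\ge c_1\mathrm{Id}-C_5\mathsf G_r$, and we integrate.
\end{proof}

Near a given point of $\mathcal I$, we regard $\mathsf D$ as a matrix by choosing an orthonormal frame of $T_zM$ with uniformly bounded derivatives. The next lemma is the only place where \eqref{eq:lower} is used. Applying it at a shortened geodesic produces the extra term $c_0r|U|^2$.

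\begin{lemma}\label{lem:concave}
There are $C,c_0>0$ with the following property. Let $\zeta$ be a unit vector with $\mathsf D\zeta=\delta\zeta$ at $(x,p)\in\mathcal I$, let $|\eta|=1$, and let $\delta\le r\le1$. Then some vector $U$ satisfies
\[
\mathsf D''(\zeta,\zeta)+4\mathsf D'(\zeta,U)+2\mathsf D(U,U)+c_0r|U|^2\le Cr .
\]
The same holds for derivatives along $\bar p+s\eta$ at fixed $y$.
\end{lemma}

\begin{proof}
Put $a=\mathsf C^{\mathsf T}\zeta$. Then $|\mathsf Ga|\le C\delta$, so $|\mathsf G_ra|\le Cr$. Apply \eqref{eq:lower} and \eqref{eq:SG} at $(x,e^{-r}p)$, with $\xi=\mathsf G_ra$. For $W=-\mathsf G_r^{-1}\mathsf G_r'a$, they give
\[
\mathsf G_r''(a,a)+4\mathsf G_r'(a,W)+2\mathsf G_r(W,W)\le C|\xi||a|\le Cr .
\]
Multiply by $e^{C_5r}$. The forms $e^{C_5r}\mathsf G_r'$ and $e^{C_5r}\mathsf G_r''$ differ from $\mathsf G'$ and $\mathsf G''$ by $O(r)$. So Claim \ref{claim:radial} gives
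\[
\mathsf G''(a,a)+4\mathsf G'(a,W)+2\mathsf G(W,W)\le Cr(1+|W|)-2c_1r|W|^2 .
\]
Choose $U$ so that the curve $a(s)=\mathsf C(x,p+s\eta)^{\mathsf T}(\zeta+sU)$ has $a'(0)=W$. Then $|U|+|a''(0)|\le C(1+|W|)$. Differentiating the identity
\[
\mathsf D(\zeta+sU,\zeta+sU)=\mathsf G(a(s),a(s))
\]
twice, and using $|\mathsf G(a,a''(0))|\le Cr(1+|W|)$, we get
\[
\mathsf D''(\zeta,\zeta)+4\mathsf D'(\zeta,U)+2\mathsf D(U,U)\le Cr-c_1r|W|^2\le C'r-c_0r|U|^2 .
\]
The last assertion follows by reversal.
\end{proof}

\subsection{The Maximum Principle}
Fix a point $(x,T(x))$ of the graph. Let $\Lambda_1,\dots,\Lambda_n$ be the eigenvalues of $\nabla^2u+(\kappa+2)m$, and let $\Lambda_{n+1},\dots,\Lambda_{2n}$ be those of $\nabla^2\bar u+(\kappa+2)m$. Let $\eta_k$ be corresponding orthonormal eigenvectors, and put $\Sigma=\sum_k\Lambda_k$. From $w>0$, \eqref{eq:dual} and \eqref{eq:Schur}, we have
\begin{equation}\label{eq:Sigma}
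\Lambda_k\ge2,\qquad \delta\,\Sigma\ge C^{-1}.
\end{equation}
Define vectors in $T_xM$ by
\[
X_k=\Lambda_k^{-1/2}\eta_k\quad(k\le n),\qquad X_k=\Lambda_k^{-1/2}DT^{-1}\eta_k\quad(k>n).
\]

\begin{claim}\label{claim:frame}
We have $\sum_kX_k\otimes X_k\le w^{-1}$.
\end{claim}

\begin{proof}
For $s\in\mathbb R^{2n}$, put $X=\sum_{k\le n}s_kX_k$, $X'=\sum_{k>n}s_kX_k$ and $\Xi=(X,-DT\,X')$. Using \eqref{eq:dual} and $w(X,X')=-\nabla_x\nabla_yc(X,DT\,X')$, we find
\[
|s|^2-w(X+X',X+X')=(\kappa+2)|\Xi|^2-\nabla^2c(\Xi,\Xi)\ge0 .
\]
So the map $s\mapsto\sum s_kX_k$ into $(T_xM,w)$ has norm at most one. Its adjoint does too, which is the claim.
\end{proof}

\begin{proposition}\label{prop:focal}
The function $\delta$ has a positive lower bound along the flow on $[0,t_*)$.
\end{proposition}

\begin{proof}
Put $q=|p|^2/2=|\bar p|^2/2$, which is bounded, and $\varphi=\varepsilon_0e^{\mu q}$. We will fix $\mu$ large and then $\varepsilon_0$ small, so that in particular $\delta>\varphi$ at $t=0$. The constants below do not depend on $\mu$ or $\varepsilon_0$. Suppose that $\delta=\varphi$ for the first time at $(x,t)$.

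Let $\zeta$ be a unit eigenvector for $\delta$ there, extended as a constant in our frame, and put $\Theta=\mathsf D(\zeta,\zeta)$. Then $\Theta-\varphi$ vanishes at $(x,t)$, and is nonnegative nearby up to time $t$. Let $\mathsf Q\ge0$ be its Hessian at $x$. By Claim \ref{claim:frame},
\begin{equation}\label{eq:mp}
\heat(\Theta-\varphi)\ge w^{ij}\mathsf Q_{ij}\ge\sum_k\mathsf Q(X_k,X_k).
\end{equation}
Write $\mathsf D_k'$ and $\mathsf D_k''$ for the derivatives along $p+s\eta_k$ if $k\le n$, and along $\bar p+s\eta_k$ if $k>n$. Lemma \ref{lem:heat} gives
\begin{equation}\label{eq:mp2}
\heat\Theta\le\sum_k\Lambda_k\mathsf D_k''(\zeta,\zeta)+C .
\end{equation}

Let $C_6=\max\{1,4/c_0\}$ and $r_k=C_6\delta+1/\Lambda_k$. For small $\varepsilon_0$ we have $\delta\le r_k\le1$. Let $U_k$ be given by Lemma \ref{lem:concave} for $\eta_k$ and $r_k$. The derivative of $\mathsf D$ along the graph in the direction $X_k$ is $\Lambda_k^{1/2}\mathsf D_k'+O(\Lambda_k^{-1/2})$, and $X_k\varphi=\mu\delta\,X_kq$. Along a curve with initial velocity $X_k$, the function
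\[
s\longmapsto(\mathsf D-\varphi\,\mathrm{Id})\big(\zeta+s\Lambda_k^{1/2}U_k,\ \zeta+s\Lambda_k^{1/2}U_k\big)
\]
is nonnegative and vanishes at $s=0$. Its second derivative there is nonnegative, so
\begin{align*}
-\mathsf Q(X_k,X_k)&\le\Lambda_k\big[4\mathsf D_k'(\zeta,U_k)+2\mathsf D(U_k,U_k)\big]+C|U_k|\\
&\qquad+\mu^2\delta\,(X_kq)^2+4\delta\Lambda_k|U_k|^2 .
\end{align*}
Here we used $4\mu\delta|X_kq|\Lambda_k^{1/2}|U_k|\le\mu^2\delta(X_kq)^2+4\delta\Lambda_k|U_k|^2$. Since $c_0r_k\Lambda_k\ge c_0+4\delta\Lambda_k$, Lemma \ref{lem:concave} gives
\[
\Lambda_k\mathsf D_k''(\zeta,\zeta)-\mathsf Q(X_k,X_k)\le C(1+\delta\Lambda_k)+\mu^2\delta\,(X_kq)^2 .
\]
Sum over $k$, and use \eqref{eq:Sigma}, \eqref{eq:mp}, \eqref{eq:mp2} and Claim \ref{claim:frame}. The result is
\[
\heat\varphi\le C_7\,\delta\Sigma+\mu^2\delta\,w^{-1}(dq,dq).
\]
On the other hand, Lemma \ref{lem:heat} gives $\heat q\ge\Sigma-C$. Hence
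\[
\heat\varphi\ge\mu\delta(\Sigma-C)+\mu^2\delta\,w^{-1}(dq,dq).
\]
For small $\varepsilon_0$, \eqref{eq:Sigma} gives $\Sigma\ge2C$, and so $\mu\le2C_7$. Fixing $\mu>2C_7$ yields a contradiction. Thus $\delta>\varphi\ge\varepsilon_0$ on $[0,t_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By Proposition \ref{prop:focal}, $(x,\nabla u)$ stays in the compact set $\mathcal K=\overline{\mathcal I}\cap\{\delta\ge\varepsilon_0\}$. This set contains no conjugate vectors. So $\beta$ is smooth near $\mathcal K$, and \eqref{eq:Schur} extends $A$ smoothly to a neighborhood of $\mathcal K$. Since $b^{-1}=d\exp$ is bounded, Lemma \ref{lem:heat} and \eqref{eq:dual} give
\[
\heat q=\Delta u+\Delta\bar u+O(1)\ge C^{-1}\tr w^{-1}-C .
\]
Thus a multiple of $q$ satisfies \eqref{eq:barrier}. The weak MTW condition holds at the points $(x,\nabla u)\in\mathcal I$, so Proposition \ref{prop:slope} gives $\nabla^2u\le C$ on $[0,t_*)$.

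By \eqref{eq:cconvex}, every point $(x,y)$ of every $L(t)$ now satisfies
\[
c(\exp_x\xi,y)+c(\exp_x(-\xi),y)-2c(x,y)\ge-C|\xi|^2\qquad\text{for all }\xi\in T_xM .
\]
The pairs with this property form a compact set $Z$, which is disjoint from $\mathscr C$ by \eqref{eq:CMS}. Theorem \ref{thm:main1} shows that $t_*=\infty$ and that the flow converges exponentially. The limit map has $f\equiv1$, so it pushes $\rho$ forward to $\bar\rho$. It also satisfies \eqref{eq:cconvex}, so it is optimal by Kantorovich duality.
\end{proof}

\end{document}
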